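# When synchronization precedes extinction under a common forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when populations exposed to the same environment synchronize before they die out. For general density dependence and any stationary ergodic forcing, we prove that isolated patches of a doomed species become asymptotically equal in ratio if and only if the mean growth rate at low density is zero. The residual spread, and the interval between the first and last local extinctions, obey sharp bounds on every dispersal network. Synchronization therefore precedes extinction whenever the extinction transition is continuous, whatever the sign of the quadratic term. For Markov forcing near threshold the interval is exponentially short, and we find its limit law. In a cubic model, cooperation makes it shorter still.

---

Distant populations of one species often rise and fall together. Shared predators have this effect on fenced voles [1], a shared climate has it on caribou and musk oxen [2], and Ref. [3] reviews many other cases. Synchrony bears on a second phenomenon, global extinction. A species can outlive a crisis if one patch survives and recolonizes the others, and this rescue effect requires the patches to fail at different times [4–6]. Amritkar and Rangarajan [7] expanded the local growth law as $aP-bP^2$ and compared linear stability exponents. They argued that a common forcing synchronizes the patches before extinction if $b>0$, and does not if $b<0$. However, their two exponents coincide as $P\to0$, so the comparison leaves open how close the patches become relative to their size.

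Rigorous work settles special cases. Contraction of ratios is classical for concave growth laws [8]. Order-preserving systems synchronize in absolute distance under mixing assumptions [9,10], but this is automatic when all populations vanish. Random interval maps synchronize when the boundaries repel [11]. At zero growth rate, the closest result is the local contraction theorem of Babillot, Bougerol and Elie for affine recursions [12], which in the variable $1/P$ describe logistic growth. Its rate is known [13], and there are related results for Lipschitz maps, homeomorphisms of the line and higher dimensions [14–17]. These critical results assume independent random maps. We know of none that treats general density dependence under correlated forcing, or that controls the local extinction times as the threshold is approached.

In this letter we give such a theory. We first prove three inequalities that need neither concavity nor mixing. They lead to a criterion that replaces the sign of $b$. We then obtain the limit law of the spread for Markov forcing, and finally consider feedback and forcing that reaches only some patches.

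Let $P_i(t)$, $i=1,\dots,N$, be the population of patch $i$, with

$$
\frac{dP_i}{dt}=P_i\,[r(P_i,Q(t))-\mu]+\sum_j d_{ij}(t)\,(P_j-P_i). \tag{1}
$$

The forcing $Q(t)$, $-\infty<t<\infty$, is a stationary ergodic process that the populations do not influence. It may be random, chaotic, or periodic with a uniformly distributed phase. Averages over it are written $\langle\cdot\rangle$. The extra mortality $\mu\ge0$ is the control parameter, and the dispersal rates $d_{ij}\ge0$ are bounded but otherwise arbitrary.

We assume that on $0\le P\le K$, uniformly in $q$, the function $r(P,q)$ is bounded by $R$ and Lipschitz in $P$ with constant $C$, and that $r(K,q)\le0$. The initial populations lie in $[m,K]$, where $0<m<K$. The growth rate at low density is $\lambda=\lambda_0-\mu$, where $\lambda_0=\langle r(0,Q)\rangle$.

Let $P_+$ and $P_-$ be the largest and smallest populations. Let $\tau_i$ be the first time at which $P_i$ falls to an extinction threshold $\delta<m$. We measure synchrony by

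$$
\Delta(t)=\ln\frac{P_+}{P_-},\qquad \Delta_\infty=\limsup_{t\to\infty}\Delta(t),\qquad W=\max_i\tau_i-\min_i\tau_i. \tag{2}
$$

The synchronization and extinction parameters of Ref. [7] satisfy $S/E\le(e^\Delta-1)^2$. The window $W$ is the time during which some patches have crossed the threshold and others have not, so it measures the opportunity for rescue.

We use the backward construction of Loynes [18]. Let $U_s(t)$ be the population of an isolated patch started from $K$ at time $s$, and put $U_s(t)=K$ for $t\le s$. Solutions cannot cross, so $U_s(t)$ is nondecreasing in $s$. By stationarity $\langle U_s(t)\rangle=M(t-s)$ for a nonincreasing function $M$. We call the species *doomed* if $M(t)\to0$, that is, if it dies out even from the highest density. In that case the knock-down time

$$
\ell=\inf\{u>0:\ U_{-u}(0)\le m\}
$$

is almost surely finite. It does not depend on $\delta$, $N$ or $d_{ij}$. System (1) is cooperative, and an isolated-patch solution copied to all patches solves it. The comparison theorem therefore gives

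$$
U_{-\ell}(t)\le P_i(t)\le U_0(t),\qquad t\ge0. \tag{3}
$$

**Result 1.** *If the species is doomed, then $\lambda\le0$, and for every $x>0$*

$$
\Pr\Big\{\int_0^\infty(P_+-P_-)\,dt>x\ell\Big\}\le\frac Kx, \tag{4a}
$$

$$
\Pr\{\Delta_\infty>x\ell\}\le\frac{|\lambda|}{x}, \tag{4b}
$$

$$
\Pr\{W>x\ell\}\le\frac1x. \tag{4c}
$$

*In particular, $\Delta_\infty=0$ almost surely if $\lambda=0$. If $\lambda<0$, there is no dispersal and $\Delta(0)>0$, then $\Delta_\infty>0$ almost surely.*

The idea is that (3) converts a difference of initial populations into a difference of starting times, which stationarity controls. It is a quantitative form of the comparison of ordered copies in Refs. [9,10].

Suppose that $D(s',s)\ge0$, defined for $s'<s$, is additive over adjacent intervals and stationary under time shifts. Then

$$
\Pr\Big\{\sup_{u>0}\frac{D(-u,0)}{u}>x\Big\}\le\frac{\langle D(-1,0)\rangle}{x}. \tag{5}
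$$

For $u$ restricted to multiples of $2^{-k}$, this is the maximal ergodic inequality [19]: the running means of a nonnegative stationary sequence ever exceed $x$ with probability at most its mean divided by $x$. Since $D(-u,0)$ is monotone in $u$, the restricted events increase to the event in (5) as $k\to\infty$.

Let $T(s)$ be the first time at which $U_s$ reaches $\delta$. We apply (5) to

$$
\begin{aligned}
D_1(s',s)&=\int_{-\infty}^{\infty}[U_s(t)-U_{s'}(t)]\,dt,\\
D_2(s',s)&=\lim_{t\to\infty}\ln\frac{U_s(t)}{U_{s'}(t)},\\
D_3(s',s)&=T(s)-T(s').
\end{aligned} \tag{6}
$$

The first has mean

$$
\langle D_1(-1,0)\rangle=\int_{-\infty}^\infty[M(t)-M(t+1)]\,dt=K,
$$

so it is almost surely finite.

For $t>s$, the derivative of $\ln(U_s/U_{s'})$ is at most $C(U_s-U_{s'})$ in modulus. Hence the limit $D_2$ exists, and $\ln(U_0/U_{-1})$ is dominated by the integrable variable $R+\mu+CD_1(-1,0)$. Since $U_{-1}(t)$ has the law of $U_0(t+1)$, and $M\to0$,

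$$
\langle D_2(-1,0)\rangle=-\lim_{t\to\infty}\int_t^{t+1}\big\langle r(U_0(u),Q(u))-\mu\big\rangle\,du=-\lambda .
$$

As $D_2\ge0$, this also shows that $\lambda\le0$.

Finally, $F(t)=\Pr\{T(0)>t\}\le M(t)/\delta$ decreases from $1$ to $0$, so

$$
\langle D_3(-1,0)\rangle=\int_{-\infty}^\infty[F(t)-F(t+1)]\,dt=1 .
$$

By (3), the three quantities in (4) are at most $D_1(-\ell,0)$, $D_2(-\ell,0)$ and $D_3(-\ell,0)$ respectively. The supremum in (5) covers the random value $u=\ell$, and (4) follows.

For the last assertion, without dispersal we have $|d\Delta/dt|\le C(P_+-P_-)\le CP_+\Delta$. Thus $\Delta(t)$ converges, by (4a), and

$$
\Delta_\infty\ge\Delta(0)\exp\Big(-C\int_0^\infty P_+\,dt\Big). \tag{7}
$$

For $t\ge u$ we have $U_0(t)\le U_{t-u}(t)$, and the right side has time average $M(u)$. Letting $u\to\infty$ shows that $U_0$ has time average zero, whence $t^{-1}\ln U_0(t)\to\lambda$. If $\lambda<0$, the integral in (7) is therefore finite. This proves Result 1.

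The constants in (4b) and (4c) cannot be reduced. Under constant forcing, isolated patches started at $m$ and $K$ follow the same trajectory with delay $\ell$. Hence $W=\ell$ and

$$
\Delta_\infty=|\lambda|\,\ell=\int_m^K\frac{\mu-r(0)}{\mu-r(P)}\,\frac{dP}{P}. \tag{8}
$$

Note also that for $\mu>R$, Eq. (7) gives $\Delta_\infty\ge\Delta(0)e^{-CK/(\mu-R)}$. A very strong shock thus barely brings the ratios closer to one, whatever the sign of $b$.

We now ask what happens when the forcing is only just strong enough to cause extinction. From here on let $\lambda_0>0$, and let $\mu_c$ be the infimum of the mortalities at which the species is doomed. Since $U_s$ decreases with $\mu$, the species is doomed for all $\mu>\mu_c$. Result 1 gives $\mu_c\ge\lambda_0$.

The largest stationary solution is $A(t)=\lim_{s\to-\infty}U_s(t)$. We call the transition *continuous* if $\langle A\rangle\to0$ as $\mu\uparrow\mu_c$. We also put

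$$
\Lambda(t)=\int_0^t[r(0,Q(u))-\mu]\,du,\qquad J=\int_0^\infty e^{\Lambda(t)}dt, \tag{9}
$$

and write $\ell_c$ and $J_c$ for the values of $\ell$ and $J$ at $\mu_c$.

**Result 2.** *(i) The transition is continuous if and only if the species is doomed at $\mu=\lambda_0$. In that case $\mu_c=\lambda_0$, $\ell_c<\infty$, and for all $\mu\ge\mu_c$*

$$
\Pr\{\Delta_\infty>x(\mu-\mu_c)\ell_c\}\le1/x . \tag{10}
$$

*(ii) If $\mu_c>\lambda_0$ and there is no dispersal, then $J_c<\infty$ almost surely, and for all $\mu\ge\mu_c$*

$$
\Delta_\infty\ge\Delta(0)\,[1-CP_+(0)J_c]. \tag{11}
$$

In case (i) the patches synchronize completely as $\mu\downarrow\mu_c$. In case (ii), patches that start at low density keep almost all of their initial spread, however close $\mu$ is to $\mu_c$.

To prove (i), observe that the event $A>0$ is shift invariant, so it has probability one whenever the species is not doomed. Then $\ln A$ is stationary with bounded derivative, and this derivative must have mean zero:

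$$
\langle r(A,Q)\rangle=\mu . \tag{12}
$$

If $\langle A\rangle\to0$ as $\mu\uparrow\mu_c$, then (12) gives $\mu_c=\lambda_0$, and monotonicity in $\mu$ gives $A=0$ at $\mu_c$. Conversely, suppose that the species is doomed at $\lambda_0$. Then $\mu_c=\lambda_0$. Also $\langle A\rangle\le M(t)$, and $M(t)$ is continuous in $\mu$ for each fixed $t$, so the transition is continuous. Equation (10) follows from (4b) and $\ell\le\ell_c$.

In case (ii), $J\le J_c<\infty$ because $\Lambda(t)/t\to\lambda_0-\mu_c<0$ at $\mu_c$. The function $I(t)=\int_0^tP_+\,du$ satisfies $dI/dt\le P_+(0)e^{\Lambda+CI}$. Hence $e^{-CI(\infty)}\ge1-CP_+(0)J$, and (7) gives (11).

The only remaining possibility is a discontinuous transition located exactly at $\mu_c=\lambda_0$, and there both outcomes occur. Indeed, for constant forcing with $\max r=r(0)$, the integral (8) tends to the $dP/P$ measure of the set where $r(P)=r(0)$. That measure can be zero or positive.

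Result 2 accounts for the criterion of Ref. [7]. If $r(P,q)<r(0,q)$ for all $P>0$, then (12) cannot hold at $\mu=\lambda_0$. Case (i) then applies under every forcing, and this covers logistic growth with $b>0$. If $b<0$ and the forcing is constant, then $\mu_c=\max r>r(0)$ and case (ii) applies. The same happens for $b>0$ when higher-order terms lift $r$ above $r(0)$, so $b>0$ is not sufficient. We next show that it is not necessary.

Let $Q$ be an irreducible Markov chain on a finite set, with generator $\Omega$, and let $r$ be twice continuously differentiable in $P$. Put $\alpha(q)=r(0,q)-\lambda_0$, and suppose that $\alpha$ is not identically zero. We assume that no density is a refuge:

$$
\min_q r(P,q)<\lambda_0\qquad\text{for }0<P\le K. \tag{13}
$$

This condition is sharp apart from the case of equality. If the reverse strict inequality holds at some $P$, then $U_0$ never falls below $P$ for $\mu$ slightly above $\lambda_0$, and Result 2(ii) applies. Write $\varepsilon=\mu-\lambda_0\ge0$ and

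$$
\sigma^2=2\int_0^\infty\langle\alpha(Q(0))\,\alpha(Q(t))\rangle\,dt>0,\qquad H=\frac{1-\delta^{2\varepsilon/\sigma^2}}{2\varepsilon/\sigma^2}, \tag{14}
$$

with $H=\ln(1/\delta)$ at $\varepsilon=0$.

**Result 3.** *Under these assumptions the transition is continuous. Suppose further that there is no dispersal, fix initial populations with $\Delta(0)>0$, and let $\tau=\min_i\tau_i$. There is a constant $\gamma>0$, given by Eq. (20), such that as $\varepsilon\to0$ and $\delta\to0$ in any manner,*

$$
-\frac{\ln\Delta(\tau)}{H}\ \longrightarrow\ \gamma X \tag{15}
$$

*in distribution, where $X$ is exponential with mean one. If no $\alpha(q)$ vanishes, (15) also holds with $W$ in place of $\Delta(\tau)$. It holds for $\Delta_\infty$ as $\varepsilon\downarrow0$, with $H=\sigma^2/2\varepsilon$.*

Thus, to logarithmic accuracy, $\Delta_\infty$ is $\exp(-\gamma\sigma^2X/2\varepsilon)$ near threshold, and $W$ is $\delta^{\gamma X}$ at threshold. By comparison with isolated patches, dispersal can only reduce these two quantities. Extinction under fluctuating forcing has been studied before, with an Allee effect [20] and at $\lambda=0$ [21]. The content of Result 3 lies in (15) and in the positivity of $\gamma$.

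The proof divides the history of the smallest patch into independent cycles. Put $Y=\ln P_-$ and $v(y,q)=r(e^y,q)-\lambda_0$. The pair $(Y,Q)$ is a strong Markov process with generator $\mathcal L=(v-\varepsilon)\partial_y+\Omega$. The functions $v-\alpha$, $\partial_yv$ and $\partial_y^2v$ are all $O(e^y)$.

Let $\psi(\theta)$ and $\phi_\theta>0$ be the Perron eigenvalue and right eigenvector of $\Omega+\theta\,\mathrm{diag}\,\alpha$, normalized by $\langle\phi_\theta(Q)\rangle=1$. As is standard, both are analytic, $\psi$ is convex, $\phi_0=1$, and $\psi(\theta)=\sigma^2\theta^2/2+O(\theta^3)$. Hence $\psi(1)>0$, and for small $\varepsilon$ the equation $\psi(\theta)=\varepsilon\theta$ has a root $\theta\sim2\varepsilon/\sigma^2$. We fix this root and replace $H$ by $(1-\delta^\theta)/\theta$, which changes it by a factor tending to one. Note that $H\to\infty$. The functions

$$
g=e^y\phi_1(q),\qquad h=\frac{1-e^{\theta y}\phi_\theta(q)}{\theta}
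$$

satisfy

$$
\mathcal Lg=[\psi(1)+v-\alpha-\varepsilon]\,g,\qquad \mathcal Lh=(\alpha-v)\,e^{\theta y}\phi_\theta . \tag{16}
$$

At $\varepsilon=0$ we take the limit $\theta\to0$, in which $h$ becomes $-y$ plus a function of $q$.

Choose states with $\alpha(q_+)>0>\alpha(q_-)$. Then choose $y_0<\ln K-1$ so low that the following holds for $y\le y_0+1$ and all small $\varepsilon$. The velocity $v-\varepsilon$ is bounded away from zero in the states $q_\pm$, with the corresponding sign, and $\mathcal Lg\ge\psi(1)g/2$. Let $\rho$ be the first positive time at which $(Y,Q)$ equals $z=(y_0,q_+)$, and let $\zeta=\min(\rho,\tau)$. We allow $\delta=0$, meaning $\tau=\infty$.

We first show that, uniformly in the starting point and in small $\varepsilon$ and $\delta$,

$$
B=\int_0^\zeta e^Ydt\quad\text{satisfies}\quad\langle B^2\rangle\le\text{const}. \tag{17}
$$

By (13) and compactness, a finite schedule of environmental states takes $Y$ from $\ln K$, and hence from any lower value, to below $y_0-1$. Holding $q_+$ afterwards carries the process through $z$. The chain follows such a schedule closely enough with positive probability. So from any point with $y\ge y_0$, the process reaches $z$ within a fixed time with probability bounded below. The mean time spent in $y\ge y_0$ before $\zeta$ is therefore bounded.

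Now $g$ is bounded, $\mathcal Lg$ is bounded, and $\mathcal Lg\ge\psi(1)g/2$ below $y_0$. Dynkin's formula thus bounds $\langle B\rangle$. The Markov property gives $\langle B^2\rangle\le2(\sup\langle B\rangle)^2$, with the supremum taken over starting points, which proves (17).

For $\varepsilon=\delta=0$, the time $\rho$ is almost surely finite. Otherwise (17) would give $\int_0^\infty e^Ydt<\infty$ with positive probability, and on that event $Y$ would stay within a bounded distance of $\int_0^t\alpha(Q)\,du$. Sampled at the returns of $Q$ to its initial state, this integral is a random walk of mean zero. Such a walk is recurrent by the Chung–Fuchs theorem [22]. Since $Y$ has bounded speed, $\int_0^\infty e^Ydt$ would diverge, a contradiction.

For continuous $f=O(e^y)$, let $[f]$ denote the mean of $\int_0^\rho f(Y,Q)\,dt$ over one cycle from $z$ at $\varepsilon=\delta=0$. The holding times of $Q$ have densities, so almost surely $Y\ne y_0$ at every jump. The path thus meets $z$ only by transversal crossings. It follows that $\zeta$ converges almost surely to this cycle length as $\varepsilon,\delta\to0$. With the uniform integrability supplied by (17), the mean of $\int_0^\zeta f\,dt$ from $z$ converges to $[f]$. In the same way, the mean of $\int_0^\zeta\mathcal Lh\,dt$ converges to $[\alpha-v]$.

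Next we find the probability $p$ that a cycle from $z$ reaches the threshold $\delta>0$. We have $\zeta\le B/\delta$, and $h=H+O(1)$ at $y=\ln\delta$. Dynkin's formula for $h$ then shows that $\Pr\{\tau<\rho\}=O(1/H)$ from any fixed starting point. From $z$ it gives $p\,(H+O(1))=\langle\int_0^\zeta\mathcal Lh\,dt\rangle$, so that

$$
pH\to[\alpha-v]>0 . \tag{18}
$$

To see that the limit is positive, choose $C_1$ so that $\mathcal L(h+C_1g)\ge0$ for $y\le y_0$, as (16) allows. Fix $y_1<y_0$ so low that all values of $h+C_1g$ at $y_1$ exceed all its values at $y_0$ by at least one, for all small $\varepsilon$. By optional stopping, a path from $y_1$ reaches $\ln\delta$ before $y_0$ with probability at least $1/(H+O(1))$. Moreover, a path from $z$ reaches $y_1$ before returning to $z$ with probability bounded below, since $Q$ may pass quickly to $q_-$ and stay there. Hence $pH$ is bounded away from zero.

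At $\varepsilon=0$, Eq. (18) says that a cycle descends to $y=-L$ with probability of order $1/L$. Such a descent takes a time of order at least $L$, so $\langle\rho\rangle=\infty$. Since $\langle B\rangle<\infty$, the strong law of large numbers shows that $U_0$ has time average zero. The species is therefore doomed at $\mu=\lambda_0$, and the transition is continuous by Result 2.

We can now pass from one patch to the whole spread. Without dispersal,

$$
\frac{d\ln\Delta}{dt}=\frac{v(Y+\Delta,Q)-v(Y,Q)}{\Delta}.
$$

This differs from $\partial_yv(Y,Q)$ by at most $\int_Y^{Y+\Delta}|\partial_y^2v|\,dy\le\text{const}\,(P_+-P_-)$. Thus, for all $t$,

$$
\Big|\ln\frac{\Delta(t)}{\Delta(0)}-\int_0^t\partial_yv\,du\Big|\le\text{const}\int_0^\infty(P_+-P_-)\,du . \tag{19}
$$

By (4a) and $\ell\le\ell_c$, the right side is bounded in probability, uniformly in $\varepsilon$.

At $\varepsilon=0$, Result 1 gives $\Delta\to0$, so (19) forces $\int_0^t\partial_yv\,du\to-\infty$ almost surely. Sampled at the visits to $z$, this integral is a random walk with integrable steps of mean $[\partial_yv]$. A zero mean would make the walk recurrent, and a positive mean would send it to $+\infty$. The mean is therefore negative, and

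$$
\gamma=\frac{[-\partial_yv]}{[\alpha-v]}=\frac{[-P\,\partial_Pr]}{[\,r(0,Q)-r(P,Q)\,]}>0 . \tag{20}
$$

Now let $\varepsilon,\delta\to0$. With probability tending to one the process visits $z$ before $\tau$. By (17), the part of $\int_0^\tau\partial_yv\,du$ before this visit is bounded in probability. The number $n$ of subsequent cycles, including the one stopped at $\tau$, is geometric with mean $1/p$, so $pn\to X$ in distribution. By Wald's second identity [22] and (17), the sum of the $n$ cycle integrals differs from $n$ times their mean by $O(p^{-1/2})$ in root mean square. Dividing by $H$ and using (18) and (19), we obtain (15).

Suppose that no $\alpha(q)$ vanishes. Almost surely $\tau$ is not a jump time, and $Y$ reaches $\ln\delta$ from above, so $\alpha(Q(\tau))<0$ for small $\varepsilon$ and $\delta$. The largest patch is then a logarithmic distance $\Delta(\tau)$ above the threshold, and $\Delta(\tau)\to0$ in probability. With probability tending to one it covers this distance before $Q$ jumps, at a speed bounded above and below. So $W$ is within constant factors of $\Delta(\tau)$.

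Finally, for fixed $\varepsilon>0$ we have $\Delta(\tau)\to\Delta_\infty>0$ as $\delta\to0$. Letting $\delta$ tend to zero fast enough with $\varepsilon$ gives the statement about $\Delta_\infty$. This completes the proof of Result 3.

For logistic growth, (20) gives $\gamma=1$. At threshold $HX$ is then the exponential law that Taylor [23] found for the maximum of a Brownian motion before its first fall of size $\ln(1/\delta)$.

To see the effect of cooperation, take $r=a(Q)-bP-cP^2$ with $c>0$. Condition (13) always holds for $b\ge0$. For $b<0$ it holds as soon as the worst environment lowers the growth rate below its mean by more than $b^2/4c$. Equation (20) becomes

$$
\gamma=\frac{[bP+2cP^2]}{[bP+cP^2]}=2-\frac{b\,[P]}{[bP+cP^2]} . \tag{21}
$$

The denominator is positive by (18), for either sign of $b$. Hence $1<\gamma<2$ for $b>0$, $\gamma=2$ for $b=0$, and $\gamma>2$ for $b<0$. The scale $H$ does not depend on $b$. In this regime the conclusion of Ref. [7] is reversed: near threshold, a cooperative species has a shorter window for rescue than a competitive one.

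We now allow the populations to act back on the forcing. Suppose that isolated patches suffer a further common mortality $\eta(t)\ge0$, with $\int_0^t\eta\,du\le C_2(1+\int_0^tP_+du)$, and that $\partial_Pr\le-b<0$. Then $d\Delta/dt\le-bP_-\Delta$, and in particular $P_+\le(K/m)P_-$. The function $I(t)=\int_0^tP_-du$ satisfies $dI/dt\ge me^{-C_2}e^{\Lambda-C_3I}$, where $C_3=C+C_2K/m$. Integrating, we find

$$
\Delta_\infty\le\Delta(0)\,\big(1+C_3me^{-C_2}J\big)^{-b/C_3}. \tag{22}
$$

At $\lambda=0$ we have $J=\infty$ almost surely. Indeed, for the system without feedback, Result 1 and (7) give $\int_0^\infty U_0\,dt=\infty$, while $U_0\le Ke^\Lambda$. By monotone convergence, (22) tends to zero as $\lambda\uparrow0$.

This covers the prey–predator model of Ref. [7]. There $r=a-bP$, $\mu=\epsilon_1Q^*$, $\eta=\epsilon_1(Q-Q^*)$ and $dQ/dt=-u(Q-Q^*)+\epsilon_2Q\bar P$, where $\bar P$ is the mean population and we take $Q(0)\ge Q^*$. The quantity $V=\epsilon_2\bar P+\epsilon_1Q$ obeys $dV/dt\le\text{const}-uV$, so $Q$ is bounded. Integrating the predator equation then gives the condition on $\eta$. Since $J=1/|\lambda|$, the residual spread vanishes at least as a power of $|\lambda|$.

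For cooperative species, feedback cannot be allowed in general. If $dP_i/dt=P_i(\beta P_i-\kappa\bar P)$ with $\kappa>N\beta>0$, all populations vanish and $\lambda=0$, yet $\Delta$ increases.

Part of Result 1 survives when the forcing reaches only some patches. Let $r$ depend on the patch and let the $d_{ij}$ be constant. Define $U_s$ as the solution of the coupled system started from $(K,\dots,K)$, and suppose that its mean tends to zero. Let $\ell$ be the first $u$ for which every component of $U_{-u}(0)$ is at most $m$. Then (3) holds componentwise, and $D_1$ and $D_3$, formed from any one component, have the same means as before. Two patches exchanged by a symmetry of the system have equal components of $U_s$, so (4a) and (4c) hold between them. For all-to-all dispersal, these bounds apply within the forced cluster and within the unforced cluster, for either sign of $b$.

In summary, a doomed species under common stationary forcing retains a spread of order at most $|\lambda|$, and its patches cross any extinction threshold within a window controlled by the knock-down time alone. A continuous extinction transition forces complete synchronization at threshold. For Markov forcing without a refuge, the window is exponentially short even for cooperative species. The proofs rely on a single population variable per patch and neglect demographic noise. Intrinsically chaotic local dynamics and the discreteness of individuals are not covered, and remain possible routes to rescue.

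---

[1] R. A. Ims and H. P. Andreassen, Nature **408**, 194 (2000).

[2] E. Post and M. C. Forchhammer, Nature **420**, 168 (2002).

[3] A. Liebhold, W. D. Koenig, and O. N. Bjørnstad, Annu. Rev. Ecol. Evol. Syst. **35**, 467 (2004).

[4] J. C. Allen, W. M. Schaffer, and D. Rosko, Nature **364**, 229 (1993).

[5] M. Heino, V. Kaitala, E. Ranta, and J. Lindström, Proc. R. Soc. London B **264**, 481 (1997).

[6] D. J. D. Earn, S. A. Levin, and P. Rohani, Science **290**, 1360 (2000).

[7] R. E. Amritkar and G. Rangarajan, Phys. Rev. Lett. **96**, 258102 (2006).

[8] I. Chueshov, *Monotone Random Systems: Theory and Applications* (Springer, Berlin, 2002).

[9] I. Chueshov and M. Scheutzow, Dyn. Syst. **19**, 127 (2004).

[10] F. Flandoli, B. Gess, and M. Scheutzow, Ann. Probab. **45**, 1325 (2017).

[11] M. Gharaei and A. J. Homburg, *Random interval diffeomorphisms*, arXiv:1611.07248.

[12] M. Babillot, P. Bougerol, and L. Elie, Ann. Probab. **25**, 478 (1997).

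[13] S. Brofferio, Ann. Probab. **31**, 2040 (2003).

[14] M. Peigné and W. Woess, *Stochastic dynamical systems with weak contractivity properties*, arXiv:1005.2265.

[15] B. Deroin, V. Kleptsyn, A. Navas, and K. Parwani, Ann. Probab. **41**, 2066 (2013).

[16] S. Brofferio, D. Buraczewski, and T. Szarek, *On uniqueness of invariant measures for random walks on $\mathrm{HOMEO}^+(\mathbb R)$*, arXiv:2008.01185.

[17] R. Aoun, S. Brofferio, and M. Peigné, *Local contraction of stochastic affine recursions of $\mathbb R^d$*, arXiv:2611.08806.

[18] R. M. Loynes, Proc. Cambridge Philos. Soc. **58**, 497 (1962).

[19] K. Petersen, *Ergodic Theory* (Cambridge University Press, Cambridge, 1983).

[20] G. Roth and S. J. Schreiber, *Pushed beyond the brink: Allee effects, environmental stochasticity, and extinction*, arXiv:1405.1686.

[21] D. H. Nguyen and E. Strickler, *A method to deal with the critical case in stochastic population dynamics*, arXiv:2001.00895.

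[22] R. Durrett, *Probability: Theory and Examples*, 4th ed. (Cambridge University Press, Cambridge, 2010).

[23] H. M. Taylor, Ann. Probab. **3**, 234 (1975).
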